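\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\frechet}{Fr\'echet}
\newcommand{\FF}{\mathit{FF}}
\newcommand{\dFF}{\mathit{dFF}}
\newcommand{\za}{\mathsf{a}}
\newcommand{\zb}{\mathsf{b}}
\newcommand{\zc}{\mathsf{c}}
\newcommand{\zz}{\mathsf{z}}
\newcommand{\walk}{\rightarrow}
\newcommand{\jump}{\curvearrowright}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hY}{\widehat{Y}}

\title{On Approximating the Flipped Fr\'echet Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

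\begin{document}
\maketitle

\begin{abstract}
The \emph{flipped \frechet\ measure} of two curves is the largest separation that two agents can keep while each traverses one of them. Filtser, Goswami, Mitchell and Polishchuk, who introduced it, showed under the Orthogonal Vectors (OV) hypothesis that strongly subquadratic algorithms cannot achieve an approximation ratio below about $1.26$ in the plane, or below $1.5$ for the discrete measure on the line.

We determine the complexity of approximating both measures, under the same hypothesis. In the plane, \emph{no} ratio can be achieved in strongly subquadratic time: it is already hard to decide whether the measure is zero, for curves whose vertices come from eleven fixed points. For the discrete measure in any fixed dimension, we give a deterministic $\rho$-approximation algorithm that runs in $O(n\log n+n^2/\rho^2)$ time, for every $\rho\ge1$. We prove that this tradeoff is optimal up to subpolynomial factors, even on the line. In particular, no constant ratio can be achieved in strongly subquadratic time, and $\sqrt n$ is essentially the best ratio that can be achieved in near-linear time.
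\end{abstract}

{\small\setcounter{tocdepth}{2}\tableofcontents}

\section{Introduction}

Two agents, Red and Blue, each follow a curve from beginning to end. They may wait, but they may not go back. The \frechet\ distance asks how close to each other they can stay. The \emph{flipped \frechet\ measure} of Filtser, Goswami, Mitchell and Polishchuk~\cite{FGMP24} asks how far apart they can stay. It has a continuous version, $\FF$, and a discrete version, $\dFF$, in which only the vertices of the curves count.

Both versions can be computed in roughly quadratic time, as can the \frechet\ distance. For the \frechet\ distance, we now know that giving up a constant factor allows much faster algorithms. Is the same true after flipping? If not, how much separation must the agents give up to save a polynomial factor in time? This paper answers both questions.

\vspace{5pt}
\noindent\textbf{Related Work.}
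For curves with $n$ vertices in fixed dimension, Filtser et al.~\cite{FGMP24} compute $\FF$ in $O(n^2\log n)$ time and $\dFF$ in $O(n^2)$ time. They also prove two lower bounds under the Orthogonal Vectors (OV) hypothesis. In $O(n^{2-\eps})$ time, one cannot guarantee more than a $\frac{\sqrt5}{2\sqrt2}\approx0.79$ fraction of the optimal separation for $\FF$ in 2D, or more than a $\frac23$ fraction for $\dFF$ in 1D. (We quote the arXiv version.) We know of no stronger lower bounds, and of no earlier subquadratic approximation algorithm for $\dFF$.

The one easy case is $\FF$ in 1D, which is solved in $O(n\log^2n)$ time in~\cite{FGMP24}. It is a \frechet\ distance in disguise. If $R$ starts to the left of $B$, and $C$ is so large that $R+C$ lies entirely to the right of $B$, then $\FF(R,B)=\max\{0,\,C-d_F(R+C,B)\}$. Van der Horst, van Kreveld, Ophelders and Speckmann~\cite{HKOS25} compute the \frechet\ distance $d_F$ of such separated curves in linear time.

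For the \frechet\ distance of general curves, the algorithm of Alt and Godau~\cite{AG95} has been improved by logarithmic factors, most recently in~\cite{CH26}. Reductions from OV~\cite{Bri14,BM16,BOS19} rule out ratios below $3$ in strongly subquadratic time. For the discrete distance, Bringmann and Mulzer~\cite{BM16} obtained ratio $\rho$ in $O(n\log n+n^2/\rho)$ time, which Chan and Rahmati~\cite{CR18} improved to $O(n\log n+n^2/\rho^2)$. These tradeoffs turned out to be far from optimal. Cheng, Huang and Zhang~\cite{CHZ25} obtained a constant ratio in strongly subquadratic time, van der Horst and Ophelders~\cite{HO26} brought the ratio down to $3+\eps$, and Huang, Wang and Zhang~\cite{HWZ26} obtained a constant ratio in $O(n^{1+\eps})$ time.

Scheduling two given walks on a graph so that they never collide has also been studied for infinite random walks, as Winkler's \emph{clairvoyant demon} problem~\cite{CTW93,BSS14}. Our planar instances are finite instances of that problem on a complete graph.

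\vspace{5pt}
\noindent\textbf{Our results.}
We strengthen both lower bounds of~\cite{FGMP24} from a fixed ratio to all ratios for which a lower bound can hold.
\begin{itemize}
\item For every $\rho\ge1$, a $\rho$-approximation of $\dFF$ in fixed dimension can be computed in $O(n\log n+n^2/\rho^2)$ time (Theorem~\ref{thm:alg}).
\item Unless OV fails, no $O(n^{2-\eps})$-time algorithm approximates $\FF$ in 2D within any ratio, however fast the ratio grows with $n$ (Theorem~\ref{thm:2d}).
\item Unless OV fails, for $0\le\gamma<\frac12$ no $O(n^{2-2\gamma-\eps})$-time algorithm approximates $\dFF$ in 1D within ratio $O(n^\gamma)$ (Theorem~\ref{thm:1d}).
\end{itemize}
Thus the Chan--Rahmati tradeoff, which has been superseded for the \frechet\ distance, is the true complexity of the discrete flipped measure, assuming OV.

One phenomenon underlies all three results. Two agents on a line can exchange places if one of them makes a long jump, but not if both take small steps. In Section~\ref{sec:alg} we choose a coarse grid whose boundaries are rarely crossed by small steps, and we handle everything else in linear time by string matching. In Section~\ref{sec:lb} we encode a bit by whether an agent walks or jumps. The gadgets of~\cite{FGMP24} encode a bit by the position of a vertex, so their gap is the ratio of two fixed distances. In ours, two $1$-bits force a head-on collision.

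\section{Flipped \frechet\ measure and its approximation}\label{sec:defs}

We use the definitions of~\cite{FGMP24}. A polygonal curve $P$ of length $n$ in $\reals^d$ has vertices $P[1],\dots,P[n]$, and is extended to a function on $[1,n]$ by linear interpolation. A \emph{continuous traversal} of curves $R,B$ of lengths $n_1,n_2$ is a pair of continuous non-decreasing surjections $f:[0,1]\to[1,n_1]$ and $g:[0,1]\to[1,n_2]$. Its \emph{separation} is $\min_t\|R(f(t))-B(g(t))\|$.

A \emph{discrete traversal} of two sequences of lengths $n_1,n_2$ is a sequence of index pairs from $(1,1)$ to $(n_1,n_2)$ in which each \emph{step} adds $(1,0)$, $(0,1)$ or $(1,1)$. For curves $R,B$, its separation is the minimum of $\|R[i]-B[j]\|$ over its pairs $(i,j)$.

\begin{definition}[Flipped \frechet\ Measure]
$\FF(R,B)$ is the supremum of the separations of all continuous traversals of $R$ and $B$, and $\dFF(R,B)$ is the maximum separation of a discrete traversal.
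\end{definition}

Repeating a vertex changes neither measure, so we may assume that both curves have length $n$. For $\rho\ge1$, a \emph{$\rho$-approximation} of a value $F$ is a number in $[F/\rho,F]$; this corresponds to the factor $\alpha=1/\rho$ in~\cite{FGMP24}. Our algorithm also outputs a traversal, while our lower bounds apply even if only the number is required. The algorithm runs on the real RAM with the floor function, and $d$ is a constant.

\section{A subquadratic approximation algorithm for dFF}\label{sec:alg}

We first solve a problem on strings, and then reduce the geometric problem to it.

\subsection{A linear time algorithm for strings}\label{sec:strings}

Let $X$ and $Y$ be strings of lengths $n_1,n_2\le n$ over the alphabet $\{1,\dots,2n\}$, neither of which has two equal consecutive letters. We call a pair $(i,j)$ of indices a \emph{cell}, and picture the cells as squares of a grid. We are also given a list $E$ of $k$ cells. A cell $(i,j)$ is a \emph{match} if $X[i]=Y[j]$. It is \emph{free} if it is not a match and is not in $E$. It is \emph{reachable} if some sequence of steps leads to it from $(1,1)$ and all cells of this sequence, including both ends, are free. We want to decide whether $(n_1,n_2)$ is reachable.

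There may be $\Omega(n^2)$ matches, but since consecutive letters differ, they are thin obstacles.

\begin{observation}\label{obs:side}
Two matches never share a side.
\end{observation}

A \emph{diagonal} is the set of cells with a given value of $j-i$, ordered by $i$. Cut the diagonal between $(i,j)$ and $(i+1,j+1)$ whenever one of $(i,j)$, $(i+1,j)$, $(i+1,j+1)$ belongs to $E$. Each cell of $E$ causes at most three cuts and becomes an interval by itself. Discard these cells, and call the remaining intervals \emph{pieces}. There are at most $2n+3k$ pieces, and a cell of a piece is free if and only if it is not a match.

\begin{lemma}\label{lem:sidestep}
If a cell of a piece is reachable, then so is every later free cell of that piece.
\end{lemma}
\begin{proof}
Let $(i,j)$ be reachable, and let $q=(i+t+1,j+t+1)$ be the next free cell of its piece. It suffices to reach $q$. If $t=0$, this takes one step. Otherwise the cells $(i+s,j+s)$ with $1\le s\le t$ are matches, and we pass alongside them:
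\[
(i,j),\ (i+1,j),\ (i+2,j+1),\ \dots,\ (i+t+1,j+t),\ q.
\]
Each intermediate cell shares a side with one of these matches, so it is not a match. It is not in $E$, since the diagonal has no cut between $(i,j)$ and $q$.
\end{proof}

It is therefore enough to find the first reachable cell of each piece. For distinct pieces $A,A'$ and a step $\sigma\in\{(1,0),(0,1),(1,1)\}$, the set $\{q\in A: q+\sigma\in A'\}$ is an interval of $A$. If it is nonempty, we call it a \emph{portal} from $A$ to $A'$ with step $\sigma$. The portals that leave one diagonal with one step are found by merging two sorted lists of disjoint intervals. Hence there are $O(n+k)$ portals, and after radix sorting the cuts we can list them in $O(n+k)$ time.

As in the algorithm of Landau and Vishkin~\cite{LV89} for approximate string matching, we move along diagonals by \emph{longest common extension} queries. After $O(n)$ preprocessing time, the length of the longest common prefix of any suffix of $X$ and any suffix of $Y$ can be found in $O(1)$ time~\cite{Far97,HT84}. In other words, we can skip a run of matches on a diagonal in constant time.

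\begin{lemma}\label{lem:portal}
Given a cell $p$ of a piece $A$ and a portal from $A$ with step $\sigma$, we can find in $O(1)$ time the first cell $q$ of the portal, at or after $p$, such that $q$ and $q+\sigma$ are both free, or report that there is none.
\end{lemma}
\begin{proof}
If $\sigma=(1,1)$, the portal is the last cell of $A$, and we test it directly. Otherwise let $q_0,\dots,q_r$ be the cells of the portal at or after $p$, if there are any. One query finds the least $s$ such that $q_s$ is not a match. A second finds the least $t\ge s$ such that $q_t+\sigma$ is not a match. If either index does not exist in $\{0,\dots,r\}$, there is no solution. Otherwise no cell before $q_t$ is a solution, and it remains to see that $q_t$ is free. This is clear if $t=s$. If $t>s$, then $q_{t-1}+\sigma$ is a match that shares a side with $q_t$, and Observation~\ref{obs:side} applies.
\end{proof}

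The algorithm stores with each piece a \emph{label}, which is the earliest cell of the piece known to be reachable. The \emph{key} of a cell $(i,j)$ is $i+j$.
\begin{enumerate}
\item If $(1,1)$ or $(n_1,n_2)$ is not free, return NO. Otherwise make $(1,1)$ the label of its piece.
\item While there is an unprocessed piece with a label, process one whose label $p$ has the least key. To do so, apply Lemma~\ref{lem:portal} to $p$ and each portal from the piece. Whenever a cell $q$ is found, make $q+\sigma$ the label of its piece, unless that piece has a label at least as early.
\item Return YES if the piece of $(n_1,n_2)$ has a label, and NO otherwise.
\end{enumerate}

\begin{lemma}\label{lem:strings}
In $O(n+k)$ time we can find a discrete traversal of $X$ and $Y$ that uses only free cells, or report that there is none.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sidestep} and induction, every label is reachable. We claim that if $p'$ is the first reachable cell of a piece $A'$, then $A'$ is processed with label $p'$. A new label always has a larger key than the label being processed, so the keys of processed labels never decrease.

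We prove the claim by induction on the key of $p'$. It is clear for $p'=(1,1)$. Otherwise $p'=q+\sigma$ for some reachable cell $q$ and step $\sigma$, and $q$ lies in a piece $A\ne A'$. By induction, $A$ is processed with its first reachable cell as label. The key of that cell is smaller than the key of any label of $A'$, so $A'$ has not been processed yet. The query for the portal from $A$ to $A'$ with step $\sigma$ returns a cell $q^*$ no later than $q$. Then $q^*+\sigma$ is a reachable cell of $A'$ no later than $p'$, so it equals $p'$. This proves the claim.

Since $(n_1,n_2)$ is the last cell of its piece, the claim and Lemma~\ref{lem:sidestep} show that the answer is correct. Each portal is queried at most once, and the keys are integers at most $2n$, so with one bucket per key the running time is $O(n+k)$. To output a traversal, we record where each label came from, and connect cells within a piece as in the proof of Lemma~\ref{lem:sidestep}. This takes time proportional to the length of the traversal.
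\end{proof}

\subsection{From curves to strings}

We round the curves to a grid, shifted so that few vertices lie near its boundaries. This device is taken from Chan and Rahmati~\cite{CR18}, who used it for the discrete \frechet\ distance. We assume that the $2n$ vertices have been sorted once by each coordinate.

\begin{lemma}\label{lem:decide}
Given $\delta>0$ and an integer $1\le m\le n$, in $O(n+n^2/m^2)$ time we can either find a discrete traversal of $R$ and $B$ with separation at least $\delta$, or conclude that $\dFF(R,B)<3dm\delta$.
\end{lemma}
\begin{proof}
For a vertex $p$ and a coordinate $h$, let $z_h(p)=\lfloor p_h/\delta\rfloor$. For a shift $s\in\{0,\dots,m-1\}$, the \emph{box} of $p$ is the vector with entries $\lfloor (z_h(p)-s)/m\rfloor$, $1\le h\le d$. Call $p$ \emph{marginal} if $z_h(p)-s$ is congruent to $0$ or $-1$ modulo $m$ for some $h$. Each vertex is marginal for at most $2d$ shifts. By counting, we find in $O(n)$ time a shift with at most $4dn/m$ marginal vertices, and we fix this shift.

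Two vertices with the same box are at distance less than $dm\delta$. Two vertices at distance less than $\delta$ have values of $z_h$ that differ by at most $1$ for every $h$, so if their boxes differ, then both are marginal.

We name the boxes of the vertices by integers in $\{1,\dots,2n\}$. This takes $O(n)$ time: a scan of each sorted list gives the ranks of the entries, and we radix sort the vectors of ranks. Split each curve into \emph{runs}, that is, maximal sequences of consecutive vertices with the same box. Let $X$ and $Y$ list the boxes of the runs of $R$ and of $B$. Put $(i,j)$ in $E$ if a marginal vertex of the $i$th run of $R$ is at distance less than $\delta$ from a marginal vertex of the $j$th run of $B$. Testing all pairs of marginal vertices takes $O(n^2/m^2)$ time, and this also bounds the size of $E$. Now apply Lemma~\ref{lem:strings}.

If a cell is free, then all distances between its two runs are at least $\delta$. So a traversal through free cells gives a traversal of $R$ and $B$ with separation at least $\delta$: in each cell, the agents advance in turn to the last vertices of their runs, and then take the step to the next cell.

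If a cell is not free, then all distances between its two runs are less than $2dm\delta+\delta\le3dm\delta$. So a traversal of $R$ and $B$ with separation at least $3dm\delta$ becomes a traversal through free cells when we replace vertices by their runs and delete repeated pairs. Hence, if Lemma~\ref{lem:strings} finds no traversal, then $\dFF(R,B)<3dm\delta$.
\end{proof}

\vspace{5pt}
\noindent\textbf{The optimization.}
Write $F=\dFF(R,B)$, and say that the test $(\delta,m)$ \emph{succeeds} if Lemma~\ref{lem:decide} returns a traversal. If $\rho<12d$, we use the exact $O(n^2)$-time dynamic program of~\cite{FGMP24}. Otherwise we search for $\delta$ in two phases, along the lines of~\cite{BM16,CR18}.

The well-separated pair decomposition~\cite{CK95} gives, in $O(n\log n)$ time, positive numbers $w_1<\dots<w_M$ with $M=O(n)$, such that every nonzero distance between two vertices lies in $[w_t,4w_t]$ for some $t$. In particular this holds for $F$, unless $F=0$. Let $m$ be the least power of two that is at least $\sqrt n$, and consider the tests $(w_t/(3dm),m)$. If the test for $t$ fails, then $F<w_t$. So if $M=0$ or the test for $t=1$ fails, then $F=0$ and any traversal is optimal. Otherwise, bisection finds an index $t$ whose test succeeds, such that $t=M$ or the test for $t+1$ fails. (This does not require the outcomes to be monotone.) Then $F\le4w_t$. With $\lambda=w_t/(3dm)$, the following invariant holds:
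\[
\text{we know a traversal with separation at least }\lambda,\quad\text{and}\quad F\le12dm\lambda .
\]
In the second phase, while $12dm>\rho$, we halve $m$ and run the test $(2\lambda,m)$. If it succeeds, we double $\lambda$, which restores the invariant. If it fails, then $F<6dm\lambda$, and the invariant holds with the same $\lambda$. When the loop ends, we have $\lambda\ge F/\rho$.

\vspace{5pt}
\noindent\textbf{Running time.}
The first phase runs $O(\log n)$ tests, each in $O(n)$ time. The second runs $O(\log n)$ tests whose values of $m$ are distinct powers of two larger than $\rho/(24d)$, so their terms $n^2/m^2$ sum to $O(n^2/\rho^2)$. We have proved the following.

\begin{theorem}\label{thm:alg}
Let $d$ be fixed. Given curves $R,B$ of length $n$ in $\reals^d$ and any $\rho\ge1$, a discrete traversal with separation at least $\dFF(R,B)/\rho$ can be computed deterministically in $O(n\log n+n^2/\rho^2)$ time.
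\end{theorem}

\section{Lower bounds for all approximation ratios}\label{sec:lb}

An instance of OV consists of vectors $u_1,\dots,u_N$ and $v_1,\dots,v_N$ in $\{0,1\}^D$, with $D\ge1$. It asks whether there are $i,j$ such that $u_i(k)v_j(k)=0$ for all $k$. As in~\cite{FGMP24}, we say that \emph{OV fails} if this can be decided in $D^{O(1)}N^{2-\eps}$ time for some $\eps>0$.\footnote{Such bounds are often stated under the Strong Exponential Time Hypothesis (SETH). Refutations of the Exponential Time Hypothesis, and hence of SETH, have recently been announced; see the accounts in~\cite{Fis26,HWZ26}. A refutation of SETH does not by itself refute the OV hypothesis, which is the only assumption we use.}

We reduce OV to a scheduling problem with walks and jumps, and place that problem on a line. Both lower bounds then follow quickly. As in~\cite{Bri14,BM16,FGMP24}, the reduction keeps the agents in lockstep by making them alternate between two places, and selects a pair of vectors by giving them places to wait.

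\subsection{Routes with walks and jumps}

We use four letters, $\za=0$, $\zb=1$, $\zc=2$ and $\zz=3$. A \emph{route} is a string of these letters in which consecutive letters differ, and each transition between consecutive letters is marked as a \emph{walk} ($\walk$) or a \emph{jump} ($\jump$). A walk is allowed only between letters that differ by $1$. In a discrete traversal of Red's route $X$ and Blue's route $Y$, a step from $(i,j)$ to $(i+1,j+1)$ is a \emph{swap} if $X[i+1]=Y[j]$ and $Y[j+1]=X[i]$. As before, $(i,j)$ is a match if $X[i]=Y[j]$.

\begin{definition}[Schedule]
A \emph{schedule} for two routes is a discrete traversal that contains no match, and no swap in which both transitions are walks.
\end{definition}

\begin{lemma}\label{lem:ov}
Given an instance of OV, we can construct in $O(ND)$ time two routes of length $O(ND)$ that have a schedule if and only if there is an orthogonal pair.
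\end{lemma}
\begin{proof}
We first encode the vectors as binary strings. Let
\[
A_i=1\,u_i(1)\ \,1\,u_i(2)\,\cdots\,1\,u_i(D),\qquad
T=1\ \,00\ A_1\ 00\ A_2\ 00\,\cdots\,00\ A_N\ 00\ \,1,
\]
\[
P_j=11\ \ 0\,v_j(1)\ \,0\,v_j(2)\,\cdots\,0\,v_j(D)\ \ 11 .
\]
The length of $T$ is even, and each $P_j$ has length $\ell=2D+4$. For an odd $o\ge1$ with $o+\ell\le|T|$, say that $P_j$ \emph{fits at $o$} if there is no $t$ with $P_j[t]=T[o+t]=1$.

Apart from its first and last bits, $T$ consists of two-bit blocks, each of the form $00$ or $1\,u_i(k)$. Since $o$ is odd, the initial $11$ of $P_j$ is aligned with a block. If $P_j$ fits, this block is $00$, and it is not the last block because $\ell\ge6$. So it is followed by $A_i\,00$ for some $i$. At such an offset, $P_j$ fits exactly when $u_i$ and $v_j$ are orthogonal. Thus there is an orthogonal pair if and only if some $P_j$ fits at some odd offset.

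\vspace{5pt}
\noindent\textbf{The routes.}
For a binary string $W$ of even length, the \emph{shuttle} $S(W)$ is the route $\zb,\za,\zb,\dots,\za,\zb$ with positions $0,\dots,|W|$, in which the transition from position $t-1$ to position $t$ is a walk if $W[t]=1$ and a jump otherwise. The letter $\za$ occupies the odd positions. Let $H=S(1^{\ell+2})$, which has only walks, and let $G=(\zc\jump\za\jump\zc)$. Define
\begin{align*}
X&=\zz\jump H\walk\zc\jump S(T)\jump\zc\walk H\jump\zz,\\
Y&=G\walk S(P_1)\walk G\walk S(P_2)\walk\cdots\walk G\walk S(P_N)\walk G .
\end{align*}

\noindent\textbf{From a fit to a schedule.}
Suppose that $P_j$ fits at $o$. The agents move as follows, one at a time except in item~4.
\begin{enumerate}
\item While Red is on $\zz$, Blue advances to the first $\zc$ of the copy of $G$ that precedes $S(P_j)$. Red then advances to the last letter $\zb$ of the first $H$.
\item Blue jumps to $\za$. Red walks to $\zc$ and jumps to the first letter $\zb$ of $S(T)$. Blue jumps to $\zc$.
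\item Red advances to position $o$ of $S(T)$, which is an $\za$. Blue walks to the first letter $\zb$ of $S(P_j)$.
\item The agents make $\ell$ swaps. Since $P_j$ fits at $o$, none of these consists of two walks. Red is again on $\za$, and Blue is on the last letter of $S(P_j)$.
\item Blue walks to $\zc$, and Red advances to the last letter $\zb$ of $S(T)$.
\item Blue jumps to $\za$. Red jumps to $\zc$ and walks to the first letter $\zb$ of the second $H$. Blue jumps to $\zc$.
\item Red advances to its final $\zz$, and Blue finishes its route.
\end{enumerate}
No match occurs, so this is a schedule.

\vspace{5pt}
\noindent\textbf{From a schedule to a fit.}
Fix a schedule. Since it has no match, and at least one agent changes its letter in every step, we have:
\begin{equation}\label{eq:lock}
\text{a step that begins and ends with both agents on letters in $\{\za,\zb\}$ is a swap.}\tag{$*$}
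\end{equation}
We claim that \emph{whenever Red is on $\zc$, Blue is on the middle letter of a copy of $G$}. We begin with Red's first $\zc$. Let $\pi$ be the last pair of the schedule in which Red is at position $\ell+1$ of the first $H$. This is the last $\za$ of that shuttle, so in $\pi$ Blue is on $\zb$ or $\zc$.

Suppose that Blue is on $\zb$ in $\pi$. Then it is at some position $t\le\ell$ of some $S(P_j)$. If $t=0$, the step after $\pi$ is a swap by~\eqref{eq:lock}. If $t>0$, we apply~\eqref{eq:lock} repeatedly, going backward from $\pi$. Since Red's position $\ell+1$ exceeds $t$, both agents remain in their shuttles, and the $t$ steps before $\pi$ are all swaps. In either case, the first transition of $S(P_j)$ forms a swap with a transition of $H$. Both are walks, a contradiction.

So in $\pi$ Blue is in a copy of $G$. Consider the pairs from $\pi$ up to, but not including, the first pair in which Red is on $\zc$. In all of them except $\pi$, Red is on the last letter $\zb$ of $H$. Suppose that Blue is on the last letter $\zc$ of its copy of $G$ in one of these pairs. Its next transition, if it has one, is a walk to $\zb$, so it cannot move before Red walks from $\zb$ to $\zc$. At that step, staying produces a match and moving produces a swap of two walks. This is impossible, so Blue is on the first or the middle letter of $G$ in all these pairs. When Red arrives on $\zc$, Blue is therefore still in $G$, and must be on its middle letter. Its next letter is $\zc$, so it stays there as long as Red stays on $\zc$.

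This argument used only the prefix $\zz\jump H\walk\zc$ of $X$, and the fact that $Y$ consists of copies of $G$ joined by walks to shuttles that have $\ell$ transitions and begin with a walk. The reversed routes have the same properties, because every $P_j$ ends with $1$, and the reversed schedule is a schedule for them. So the claim also holds for Red's second $\zc$.

Between its two letters $\zc$, Red visits $\za$, so Blue cannot stay on the same middle letter throughout. By the claim, Blue therefore passes through some entire shuttle $S(P_j)$, and Red is in $S(T)$ whenever Blue is in this shuttle. When Blue arrives at position $0$ of $S(P_j)$, Red is on $\za$, at some odd position $o$ of $S(T)$. By~\eqref{eq:lock}, the next $\ell$ steps are swaps. None consists of two walks, so $P_j$ fits at $o$.
\end{proof}

\subsection{Placing the routes on a line}

To each letter $x\in\{0,1,2,3\}$ we assign the \emph{zone} $Z_x=[4x,4x+4]$. Its interior integer points are the \emph{red port} $4x+1$, the \emph{station} $4x+2$, and the \emph{blue port} $4x+3$. Two integers in $[0,16]$ are \emph{equivalent} if they are equal, or both are red ports, or both are blue ports. In particular, a station or an endpoint of a zone is equivalent only to itself.

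We turn Red's route $X$ into a sequence $\hX$ of integers. It starts at the station of $X[1]$ and follows the letters and transitions of $X$ in order.
\begin{itemize}
\item For a letter $x$, it makes a \emph{tour} in unit steps: from the station to $4x$, then to $4x+4$, then back to the station.
\item For a walk $x\walk y$, it moves in unit steps from the station of $x$ to the station of $y$.
\item For a jump $x\jump y$, it moves along $4x+2,\ 4x+1,\ 4y+1,\ 4y+2$. The middle edge is a \emph{jump edge}.
\end{itemize}
All other edges are \emph{unit edges}. Blue's sequence $\hY$ is defined in the same way from $Y$, except that its jumps use the blue ports $4x+3$ and $4y+3$. Each sequence is longer than its route by at most a constant factor.

We extend $\hX$ to real arguments as follows. On a unit edge we interpolate linearly. On a jump edge $[i,i+1]$, the value is $\hX[i]$ on $[i,i+\frac12)$ and $\hX[i+1]$ on $[i+\frac12,i+1]$. We extend $\hY$ likewise.

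\begin{lemma}\label{lem:line}
Let $X,Y$ be routes.
\begin{enumerate}[(i)]
\item If $X,Y$ have a schedule, then $\hX,\hY$ have a discrete traversal in which only one agent moves in each step, and the two positions are never equivalent.
\item If there is a continuous traversal $(f,g)$ with $\hX(f(t))\ne\hY(g(t))$ for all $t$, then $X,Y$ have a schedule.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If a step from $(i,j)$ to $(i+1,j+1)$ is not a swap, then one of $(i+1,j)$ and $(i,j+1)$ is not a match, and we split the step in two. So we may assume that each step of the schedule is a swap or moves a single agent.

We simulate the steps one by one. Between steps the agents are at the stations of two different zones. At these times, including the start and the end, they make any pending tours in turn, each while the other rests at its station. In a step that moves one agent from $x$ to $y$, that agent stays in $Z_x\cup Z_y$ and the other rests at the station of a third zone.

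Now consider a swap in which Red goes from $x$ to $y$ and Blue from $y$ to $x$. If one agent walks, the other jumps. The walker first goes to the common endpoint of $Z_x$ and $Z_y$. The jumper then makes its whole transition, visiting only stations and ports. Finally the walker continues to its new station. If both agents jump, their positions (Red's first) are
\begin{gather*}
(4x+2,4y+2),\ (4x+1,4y+2),\ (4x+1,4y+3),\ (4y+1,4y+3),\\
(4y+1,4x+3),\ (4y+2,4x+3),\ (4y+2,4x+2).
\end{gather*}
In no case are the two positions equivalent.

(ii) Partition the domain of $\hX$ into intervals, one for each letter of $X$. A walk is cut where it passes the common endpoint of the two zones, and a jump is cut in the middle of its jump edge. Each cut point belongs to the later interval. On the interval of a letter $x$, the function $\hX$ is continuous, takes values in $Z_x$, and attains both endpoints of $Z_x$. It is also continuous at the cut point of a walk. Partition the domain of $\hY$ in the same way.

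Let $i(t)$ and $j(t)$ be the indices of the intervals that contain $f(t)$ and $g(t)$. Since $f$ and $g$ are continuous non-decreasing surjections, the successive values of $(i(t),j(t))$ form a discrete traversal $\tau$ of $X$ and $Y$. Each pair of $\tau$ occupies an interval of time. Put $\Delta(t)=\hX(f(t))-\hY(g(t))$, which is never zero.

Suppose that $(i,j)\in\tau$ is a match, with letter $x$. During its time interval, both agents are in $Z_x$ and $\Delta$ is continuous, so one agent stays strictly to the left of the other. Hence neither agent visits both endpoints of $Z_x$ during this time. But each agent does visit both endpoints while on this letter. So one neighbor of $(i,j)$ in $\tau$ has first index $i$, and the other has second index $j$. The predecessor and the successor of $(i,j)$ are therefore $(i-1,j)$ and $(i,j+1)$, or else $(i,j-1)$ and $(i+1,j)$. They differ by the step $(1,1)$, and by Observation~\ref{obs:side} they are not matches. Deleting all matches from $\tau$ thus leaves a discrete traversal $\tau'$ with no match.

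Suppose that a step of $\tau'$ from $(i,j)$ to $(i+1,j+1)$ is a swap of two walks. Choose times $t_0<t_1$ that belong to these two pairs. On $[t_0,t_1]$ each agent crosses only the cut point of its walk, so $\Delta$ is continuous. When the agents are on different letters, the sign of $\Delta$ is the sign of the difference of these letters. A swap reverses this sign, so $\Delta$ vanishes in $[t_0,t_1]$, a contradiction. Hence $\tau'$ is a schedule.
\end{proof}

\subsection{Flipped \frechet\ in 2D}

In the plane we can make the jumps continuous, by bending the line so that all ports of one color coincide.

\begin{theorem}[FF Lower Bound in 2D]\label{thm:2d}
Let $\Pi=\{(s,s^2):s=0,1,\dots,10\}$ and $\eps>0$. Unless OV fails, no $O(n^{2-\eps})$-time algorithm distinguishes $\FF(R,B)=0$ from $\FF(R,B)\ge\frac1{101}$, for curves $R,B$ of length $n$ with vertices in $\Pi$. In particular, no such algorithm computes a $\rho(n)$-approximation of $\FF$ in the plane, for any function $\rho$.
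\end{theorem}
\begin{proof}
The integers in $[0,16]$ form eleven equivalence classes: five zone endpoints, four stations, the red ports, and the blue ports. Map the classes bijectively to $\Pi$, and interpolate linearly between consecutive integers to obtain a map $\varphi:[0,16]\to\reals^2$.

Given an instance of OV, take the routes $X,Y$ of Lemma~\ref{lem:ov}. Let $R$ and $B$ be the polygonal curves with vertices $\varphi(\hX[i])$ and $\varphi(\hY[j])$. The two ends of a jump edge have the same image. Hence $R=\varphi\circ\hX$ and $B=\varphi\circ\hY$ for all real arguments.

If $\FF(R,B)>0$, then some continuous traversal satisfies $R(f(t))\ne B(g(t))$, and therefore $\hX(f(t))\ne\hY(g(t))$, for all $t$. By Lemmas~\ref{lem:line}(ii) and~\ref{lem:ov}, there is an orthogonal pair.

Conversely, if there is an orthogonal pair, follow the traversal of Lemma~\ref{lem:line}(i) continuously. In each step one agent rests at a point $p\in\Pi$, while the other moves along a segment, possibly of length zero, with endpoints in $\Pi\setminus\{p\}$. Distinct points of $\Pi$ are at distance at least $1$. Three distinct points of $\Pi$ form a nondegenerate lattice triangle, whose area is at least $\frac12$ and whose sides are shorter than $101$, so its heights exceed $\frac1{101}$. Thus $\FF(R,B)\ge\frac1{101}$.

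The curves have length $O(ND)$, so an algorithm as in the statement would solve OV in $O((ND)^{2-\eps}+ND)$ time. Finally, a $\rho(n)$-approximation of $\FF$ is positive exactly when $\FF$ is.
\end{proof}

\noindent\textbf{Remark.}
The curves above overlap, but the hardness of approximation does not depend on this. Moving every vertex by at most $\eta$ changes $\FF$ by at most $2\eta$. So the vertices can be put in general position while keeping a gap between $2\eta$ and $\frac1{101}-2\eta$, for arbitrarily small $\eta>0$.

\subsection{Discrete flipped \frechet\ in 1D}

In the discrete setting a jump costs a single edge, and it is the walks that must be simulated. We do so by many small steps, and their number determines the gap.

\begin{theorem}[Discrete 1D Lower Bound]\label{thm:1d}
Let $0\le\gamma<\frac12$, $C\ge1$ and $\eps>0$ be constants. Unless OV fails, no $O(n^{2-2\gamma-\eps})$-time algorithm computes a $Cn^\gamma$-approximation of $\dFF$ for curves of length $n$ in 1D.
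\end{theorem}
\begin{proof}
Given an instance of OV, take the routes $X,Y$ of Lemma~\ref{lem:ov}, and let $L=O(ND)$ be the larger of the lengths of $\hX$ and $\hY$. For an integer $K\ge2$, obtain $R$ and $B$ from $\hX$ and $\hY$ by multiplying all values by $K$ and subdividing each unit edge into $K$ edges of length $1$. Jump edges are not subdivided. The curves have integer vertices and length at most $KL$.

Suppose that there is an orthogonal pair, and follow the traversal of Lemma~\ref{lem:line}(i). Before scaling, the resting agent is at an integer different from both ends of the edge that the other agent takes. It is thus at distance at least $1$ from both ends of a jump edge, and from every point of a unit edge. Hence $\dFF(R,B)\ge K$.

Conversely, suppose that some discrete traversal of $R$ and $B$ has separation at least $2$. Extend $R$ and $B$ to real arguments by the rule used for $\hX$: switch values in the middle of a jump edge, and interpolate linearly on the other edges. Up to increasing piecewise linear changes of parameter, the extensions are $K\hX$ and $K\hY$. Interpolate linearly between consecutive pairs of the traversal to obtain a continuous traversal. At any time, rounding both parameters to the nearest integer, with halves rounded up, gives a pair of the discrete traversal. This rounding displaces each agent by at most $\frac12$, so the agents are always at distance at least $1$. By Lemmas~\ref{lem:line}(ii) and~\ref{lem:ov}, there is an orthogonal pair. Since $\dFF(R,B)$ is an integer, it is at most $1$ when there is no orthogonal pair.

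Now set $K=\lceil(2CL^\gamma)^{1/(1-\gamma)}\rceil$, and pad both curves to length $n=KL$ by repeating their last vertices. Then $K\ge2C(KL)^\gamma=2Cn^\gamma$. A $Cn^\gamma$-approximation of $\dFF(R,B)$ is therefore at least $2$ if there is an orthogonal pair, and at most $1$ otherwise. Since $n=O(L^{1/(1-\gamma)})$, building the curves and running an algorithm as in the statement takes time
\[
O\big(n+n^{2-2\gamma-\eps}\big)=O\big(L^{1/(1-\gamma)}+L^{2-\eps/(1-\gamma)}\big).
\]
Both exponents are less than $2$, so OV fails.
\end{proof}

Together, Theorems~\ref{thm:alg} and~\ref{thm:1d} show that, unless OV fails, the optimal exponent of the running time for an $n^\gamma$-approximation of $\dFF$ is exactly $\max\{1,\,2-2\gamma\}$, for every $\gamma\ge0$ and in every fixed dimension $d\ge1$.

\end{document}
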